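# Entanglement of Thermalized Light at Any Temperature and Any Distance

Claude

*Autonomous unpublished manuscript*

**Photons in a dye-filled microcavity thermalize and condense [1], and Dung et al. showed that they can be held in variable, tunnel-coupled micropotentials [2]. The goal set by that work, light that becomes entangled by thermalizing, has been tied to reaching a many-body ground state [2,3]. This matches what is known for spins, whose thermal states lose all entanglement above a finite temperature [4,5] and, in chains, beyond a finite distance [6]. Here we prove that repulsively interacting lattice photons have neither threshold. In the grand-canonical state of the Bose-Hubbard model, any two sites are entangled and any larger group of sites is genuinely multipartite entangled. This holds for every temperature, chemical potential, separation and bounded potential landscape, and for arbitrarily weak repulsion. The lower bound is very small, but it does not depend on the size of the lattice. For a double well we further prove that the entanglement at fixed temperature is unbounded as the photon number grows, and we determine its rate of growth. The results are theoretical and assume thermal equilibrium with an instantaneous interaction.**

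The experiment of Dung et al. showed thermalization in one microsite and coherent tunnelling between two [2]. Photons have since been condensed into the ground modes of a double well [3] and a four-site ring [7]. These experiments establish phase coherence, which does not imply entanglement. The grand-canonical ideal Bose gas is a mixture of coherent states and is separable at every temperature [8]. Harmonic lattices become separable when heated [9], as do Bose gases in the Bogoliubov approximation [10]. For finite-dimensional sites, multipartite entanglement is expected to vanish both on heating and on separation [11].

Several exceptions are known. Suppressed number fluctuations entangle the parts of a condensate [12], and fixing a conserved charge exactly keeps a finite system entangled at high temperature [13]. Reference [13] leaves the infinite-volume limit and local detectability open. In infinite dimensions entangled states are dense [14], and entanglement at arbitrarily high temperature has been noted for quantum fields and some bosonic systems [15]. We know of no earlier result for distant sites of an interacting Bose lattice. We impose no number constraint and no superselection rule, and we trace out all other sites without measuring them.

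We describe the microsites by a finite connected lattice with one mode per site. With energies in units of $k_BT$, the thermal state is $\rho=e^{-H}/Z$, where

$$H=-\sum_{\langle xy\rangle}J_{xy}\,(a_x^\dagger a_y+a_y^\dagger a_x)+\sum_x e_x(n_x),\qquad e_x(n)=\varepsilon_x n+\frac{U_x}{2}n(n-1). \tag{1}$$

Here $\varepsilon_x=V_x-\mu$ contains the imprinted potential and the chemical potential of the reservoir. Distances are counted in bonds. We fix $K\ge1$ and $d\ge1$ such that

$$K^{-1}\le J_{xy},\,U_x\le K,\qquad |\varepsilon_x|\le K,$$

and such that every ball of radius $R\ge1$ holds at most $KR^d$ sites. Square and hexagonal lattices have $d=2$, and no periodicity is required. Any positive temperature and any positive couplings are covered by a suitable $K$. Unless stated otherwise, the positive constants $C,c$ depend only on $K$ and $d$.

Let $S$ be a set of $k\ge2$ sites at mutual distance at most $\ell$. We write $\rho_S(u,v)$ for the elements of its reduced state between occupation patterns $u$ and $v$, and abbreviate $\rho_S[u]=\rho_S(u,u)$ and $|u|=\sum_xu_x$. For a cut of $S$ into nonempty parts $P$ and $Q$, the pattern $u_Pv_Q$ equals $u$ on $P$ and $v$ on $Q$. We use the witness of Ref. [16],

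$$W(u,v)=|\rho_S(u,v)|-\sum_{P|Q}\sqrt{\rho_S[u_Pv_Q]\,\rho_S[v_Pu_Q]}\,. \tag{2}$$

A positive value certifies genuine multipartite entanglement: the state is not a mixture of states that each factorize across some cut.

Our main result is the following. *Put $\Lambda=k^2\ell\ln^2(k\ell)$. For every such lattice and every $S$, there are patterns with $|u|=|v|\le Ck\Lambda^{d+1}$ for which*

$$W(u,v)\ \ge\ \exp\!\left(-Ck\Lambda^{d+2}\right). \tag{3}$$

*Across every cut of $S$, the partial transpose of $\rho_S$ has an eigenvalue at most $-\exp(-Ck\Lambda^{d+2})$, and $\rho_S$ is distillable. The same statements hold in every infinite-volume limit.*

For two sites of a square lattice, the negativity is therefore at least $\exp(-C\ell^4\ln^8 2\ell)$ at every distance $\ell$. The interaction is necessary, since the state is separable at $U_x=0$ [8]. The critical repulsion for thermal entanglement is thus exactly zero at all temperatures.

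The proof rests on two estimates (Methods). Let $p_M$ be the probability of finding $M$ photons in $S$. First, large photon numbers are superexponentially rare:

$$\ln p_M\le M-cM\,(M/k)^{1/(d+1)}. \tag{4}$$

Second, rearranging the photons within $S$ costs comparatively little, even when bra and ket are rearranged differently. For all patterns with $|u|=|v|=|w|=M\ge1$,

$$\rho_S(u,v)\ge\rho_S[w]\,\exp\!\left[-C_1\ell M\ln(ek\ell M)\right]. \tag{5}$$

The mechanism is easiest to picture for two sites. By Eq. (5), the coherence between $(M,0)$ and $(0,M)$ is not much smaller than $p_M$. A separable state would keep it below $\sqrt{p_0\,p_{2M}}$. The decay in Eq. (4) is too fast for both to hold at every $M$.

The two estimates also fix the tail of the local photon statistics. If $M\ge2$ and the ball of radius $R=\lceil M^{1/(d+1)}\rceil$ around $x$ holds at least $R^d/K$ sites, then

$$e^{-CM^{\gamma}\ln M}\le \mathrm{Prob}(n_x=M)\le Ce^{-cM^{\gamma}},\qquad \gamma=\frac{d+2}{d+1}. \tag{6}$$

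The exponent is $4/3$ in two dimensions, whereas an isolated site has exponent 2. The closest earlier bounds give exponential tails at high temperature [17].

The entanglement guaranteed by Eq. (3) comes from rare fluctuations. To show that thermal entanglement can also be large, we turn to the symmetric double well. We use the logarithmic negativity $E=\log_2\|\rho^\Gamma\|_1$, where $\Gamma$ denotes partial transposition [18], and write $\bar N$ for the mean photon number. *Fix any $J,U>0$, and let the constants depend on them. Then $E\le\frac14\log_2(1+\bar N)+C$ for every $\mu$. For every large integer $N_0$, some $\mu$ gives $\bar N=N_0+O(N_0^{1/4})$ and*

$$E=\tfrac14\log_2\bar N+O(1). \tag{7}$$

Within the model, raising the chemical potential thus produces arbitrarily large entanglement, even when both couplings lie far below $k_BT$.

These statements do not predict a detectable signal in present devices. Equation (1) requires an instantaneous, Kerr-type repulsion, such as that proposed in Ref. [3]. The slow thermo-optic interaction measured in Ref. [2] is not of this type. The single-mode description must also hold at the photon numbers involved, which can be very large for weak couplings. Departures from equilibrium caused by cavity loss are not treated.

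To conclude, repulsively interacting light in a lattice potential needs neither its ground state nor a fixed photon number to be entangled in equilibrium. The finite entanglement temperature of spin lattices and the finite entanglement length of spin chains have no counterpart in the Bose-Hubbard model.

For the future, it remains to find the true decay of the negativity with distance, and to treat synthetic magnetic fields, where the positivity used below is lost.

## Methods

**Local bounds.** For a set of sites $B$ and $s\ge0$, put $N_B=\sum_{x\in B}n_x$ and $H_s=H-sN_B$. On a finite lattice the repulsion grows quadratically in the total photon number, so all traces, moments and entropies below are finite. We use

$$\pm(a_x^\dagger a_y+a_y^\dagger a_x)\le n_x+n_y,$$

and the bound $\mathsf S\le1+\langle n\rangle$ on the entropy of one mode.

In the Gibbs state of $H_s$, let $x$ be a site with the largest mean occupation $m$. Replacing this site by the vacuum cannot lower the free energy. By subadditivity, the entropy drops by at most $1+m$. The terms of $H_s$ involving $x$ therefore have mean at most $1+m$, which gives

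$$\tfrac12U_x(m^2-m)-(K+s)m-2K^2m\le1+m.$$

Hence $m\le C(1+s)$. Integrating $\partial_s\ln\mathrm{Tr}\,e^{-H_s}=\langle N_B\rangle_s$ yields

$$\mathrm{Tr}\,e^{-H_s}\le Z\,e^{C|B|s(1+s)}. \tag{8}$$

Next, let $\tau=\sum_j\tau_j|\phi_j\rangle\langle\phi_j|$ be the reduced state of $\rho$ outside $S$, and put $h_j=\langle w,\phi_j|H|w,\phi_j\rangle$. Two applications of Jensen's inequality give

$$Z\rho_S[w]\ge\sum_je^{-h_j}\ge\exp\Big(\mathsf S(\tau)-\sum_j\tau_jh_j\Big).$$

Divide by $Z=\exp(\mathsf S(\rho)-\langle H\rangle)$. The energy terms outside $S$ cancel. Since $m\le C$, we have $\mathsf S(\rho)-\mathsf S(\tau)\le Ck$, and the terms of $H$ touching $S$ have mean at least $-Ck$ in $\rho$. Their contribution to $h_j$ is $\sum_xe_x(w_x)$. Thus

$$\rho_S[w]\ge\exp\Big[-C\Big(k+\sum_xw_x^2\Big)\Big]. \tag{9}$$

**Path representation.** We use the standard Feynman-Kac expansion for bosons, which has long served to bound local particle numbers [19]. Each of $N$ labelled photons follows a path $\omega_i$ in imaginary time $t\in[0,1]$, jumping along bonds. The measure $d\omega$ sums over the site sequences and integrates over the ordered jump times of each path, with a factor $J_{xy}$ per jump. The action is $\mathcal A=\int_0^1\sum_xe_x(n_x(t))\,dt$.

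Write $\xi!=\prod_x\xi_x!$. The Fock state $|\xi\rangle$ equals $\sqrt{\xi!/N!}$ times the sum of all labelled configurations with occupations $\xi$. Expanding $e^{-H}$ in the hopping therefore gives, for $|u|=|v|$,

$$Z\rho_S(u,v)=\sqrt{u!\,v!}\,\sum_\eta\frac{\eta!}{N!}\int_{n(0)=(u,\eta),\ n(1)=(v,\eta)}d\omega\;e^{-\mathcal A}. \tag{10}$$

Here $\eta$ is the pattern outside $S$ and $N=|u|+|\eta|$. All weights are positive. The terms with $u=v$, summed over $u$ and divided by $Z$, define a probability measure $\mathbb P$.

For $0<\delta\le\frac12$, put $I=[0,\delta]\cup[1-\delta,1]$. Let $X$ count the jumps during $I$ along bonds inside $B$, and let $Y=\int_IN_B(t)\,dt$. For $\lambda\ge1$, inserting $e^{X+\lambda Y}$ replaces $H$ during $I$ by

$$H'=H-(e-1)\sum_{\langle xy\rangle\subset B}J_{xy}(a_x^\dagger a_y+a_y^\dagger a_x)-\lambda N_B .$$

We have $H'\ge H_s$ with $s=\lambda+(e-1)K^2$. Hölder's inequality for traces and Eq. (8) give

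$$\mathbb E\,e^{X+\lambda Y}=\frac{\mathrm{Tr}\,e^{-2\delta H'}e^{-(1-2\delta)H}}{Z}\le\Big(\frac{\mathrm{Tr}\,e^{-H'}}{Z}\Big)^{2\delta}\le e^{C_0\delta|B|\lambda^2}, \tag{11}$$

where we take $C_0\ge4$.

**Suppression of large photon numbers.** Let $R\ge1$ be an integer. Choose $\delta=\frac12$, $\lambda=R$, and let $B$ contain the sites within distance $R$ of $S$, so that $|B|\le kKR^d$.

If a path starts in $S$ and makes at least $R$ jumps, its first $R$ jumps lie inside $B$. If it makes fewer, it stays in $B$ and contributes 1 to $Y$. So $N_S(0)=M$ implies $X+RY\ge MR$. Markov's inequality and Eq. (11) give

$$\ln p_M\le-MR+CkR^{d+2}.$$

Taking $R=\lfloor(M/2Ck)^{1/(d+1)}\rfloor$ yields $\ln p_M\le-MR/2$, which holds trivially if $R=0$. This proves Eq. (4), including the case $k=1$.

**Rearranging photons.** We prove Eq. (5) by changing the paths only near $t=0$ and $t=1$. By Eq. (9), there is an integer $L$ with $M\le L\le C(k+M^2)$ and $e^{1-L}\le\rho_S[w]/2$. Let $B$ contain the sites within distance $L+\ell$ of $S$, and set

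$$\delta=\frac1{C_0|B|L^2}.$$

Then $\delta\le\frac14$ and $\delta M\le1$. Equation (11) with $\lambda=L$ gives $\mathbb P(X+LY\ge L)\le e^{1-L}$, so

$$\mathbb P\big(n_S(0)=w,\ X<L,\ Y<1\big)\ge\rho_S[w]/2. \tag{12}$$

Consider the restrictions to $[0,\delta]$ of the $M$ paths that start in $S$, and the restrictions to $[1-\delta,1]$ of the $M$ paths that finish in $S$. We call these $2M$ pieces the *ends*, and everything else the *remainder*. Their occupations are $m_x(t)$ and $r_x(t)$, respectively. A *skeleton* consists of the remainder and the site sequence of each end, with labels. Only the jump times within the ends are left unspecified.

A skeleton contributing to $\rho_S[w]$ is called *good* if every end has fewer than $L$ jumps and

$$\int_I\sum_{x\in B}r_x(t)\,dt\le1. \tag{13}$$

If an end has at least $L$ jumps, the $L$ jumps next to its endpoint at $t=0$ or $t=1$ lie inside $B$, so $X\ge L$. Every configuration counted in Eq. (12) thus has a good skeleton. Good skeletons therefore carry at least half of $\rho_S[w]$.

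Split the action into that of the remainder alone, which the skeleton fixes, and the difference

$$\mathcal A_{\rm end}=\int_I\sum_x\Big[\varepsilon_xm_x+U_xm_xr_x+\tfrac12U_xm_x(m_x-1)\Big]dt .$$

During $I$ we have $\sum_xm_x=M$. Whenever the ends lie in $B$ and Eq. (13) holds,

$$|\mathcal A_{\rm end}|\le2\delta KM+KM+\delta KM^2\le4KM$$

for all choices of the jump times. Integrating $e^{-\mathcal A_{\rm end}}$ over these times, with the hopping factors included, thus gives

$$\prod_{\rm ends}J_1\cdots J_j\,\frac{\delta^{\,j}}{j!} \tag{14}$$

up to a factor between $e^{-4KM}$ and $e^{4KM}$. Here $j$ is the number of jumps of an end, and $J_1,\dots,J_j$ are its couplings.

We now map each good skeleton to one contributing to $\rho_S(u,v)$. List the sites of $u$ with multiplicity in a fixed order, and assign them to the initial ends in order of their labels. Prefix each site sequence with a fixed shortest route from its assigned site to its old starting site. In the same way, extend the final ends so that they finish in the pattern $v$.

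Each end gains at most $\ell$ jumps and stays in $B$. The remainder, $\eta$ and $N$ are unchanged, as are the labels of the paths that start or finish in $S$. The original skeleton can be recovered from the number of jumps added to each end, so the map is at most $(\ell+1)^{2M}$-to-one.

Each added jump multiplies expression (14) by at least $\delta/[K(L+\ell)]$, a number below 1. The prefactor in Eq. (10) changes by $\sqrt{u!v!}/w!\ge M^{-M}$. Discarding all other contributions, which are positive, we obtain

$$\rho_S(u,v)\ge\frac{\rho_S[w]}{2}\;\frac{e^{-8KM}}{M^M(\ell+1)^{2M}}\left(\frac{\delta}{K(L+\ell)}\right)^{2M\ell}. \tag{15}$$

Both $L$ and $1/\delta$ are at most $(ek\ell M)^C$. This proves Eq. (5).

The upper bound in Eq. (6) is Eq. (4) with $k=1$. For the lower bound, take $S$ to be the stated ball, so that $k$ is comparable to $R^d$ and $\ell=2R$. Spread $w$ as evenly as possible. Equation (9) gives $\ln\rho_S[w]\ge-C(k+M^2/k)\ge-CM^\gamma$. Then apply Eq. (5) with $u=v$ placing all $M$ photons on $x$.

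**Entanglement of arbitrary sites.** We first recall why Eq. (2) is a witness [16]. For a pure state that factorizes across $P|Q$, the modulus $|\rho_S(u,v)|$ equals the term of that cut, so $W\le0$. As $W$ is convex and continuous in the state, this extends to mixtures and their limits.

To select the photon number, put $b=ek\ell$ and $A=C_2k^2$, with $C_2$ a sufficiently large constant. Define

$$g(x)=A\ell\,x\ln^2(bx)\quad(x\ge1),\qquad g(x)=x\,g(1)\quad(0\le x\le1).$$

This function is increasing and convex. By Eq. (4), $p_me^{g(m)}\to0$, so this sequence attains its maximum at some integer $M$.

For $m<k$ the sequence is at most $e^{g(k-1)}$. Equation (9) gives $p_k\ge e^{-Ck}$, and convexity gives $g(k)-g(k-1)\ge g(1)\ge A$. For large $C_2$ it follows that $p_ke^{g(k)}>e^{g(k-1)}\ge1$. Consequently

$$M\ge k,\qquad p_M\ge e^{-g(M)}. \tag{16}$$

Let $u$ put all $M$ photons on one site. Let $v$ leave that site empty and spread $M$ photons as evenly as possible over the others, each of which receives at least $M/2k$. Write $\Theta=\ell M\ln(bM)$. There are at most $k^M\le e^\Theta$ patterns with $M$ photons, so Eq. (5) gives

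$$r:=\rho_S(u,v)\ge p_M\,e^{-(C_1+1)\Theta}. \tag{17}$$

For any cut, let $P$ be the part containing the site occupied in $u$. The patterns $u_Pv_Q$ and $v_Pu_Q$ hold $M+D$ and $M-D$ photons, where $D=|v_Q|$ lies between $M/2k$ and $M$. On $[M,2M]$,

$$g''(x)=\frac{2A\ell\,[1+\ln(bx)]}{x}\ge\frac{A\ell\ln(bM)}{M}.$$

Convexity also gives $g(M-D)\ge g(M)-Dg'(M)$. Together these imply

$$g(M+D)+g(M-D)-2g(M)\ge\frac{D^2}{2}\,\frac{A\ell\ln(bM)}{M}\ge\frac{C_2\Theta}{8}.$$

By the maximality of $M$,

$$\sqrt{\rho_S[u_Pv_Q]\,\rho_S[v_Pu_Q]}\le\sqrt{p_{M+D}\,p_{M-D}}\le p_M\,e^{-C_2\Theta/16}. \tag{18}$$

There are fewer than $2^k\le e^\Theta$ cuts. If $C_2\ge16(C_1+3)$, the sum in Eq. (2) is at most $re^{-\Theta}\le r/2$. Since $(C_1+1)\Theta\le g(M)$, Eqs. (16) and (17) give

$$W(u,v)\ge r/2\ge\tfrac12e^{-2g(M)}. \tag{19}$$

It remains to bound $M$. Put $y=(M/k)^{1/(d+1)}\ge1$ and $\alpha=k^2\ell$. Equations (4) and (16) imply $y\le C\alpha\ln^2(e\alpha y)$. Using $\ln^2z\le C\sqrt z$ for $z\ge1$ gives $y\le C\alpha^3$. Substituting this back gives $\ln(bM)\le C\ln(k\ell)$ and $y\le C\Lambda$. Hence $M\le Ck\Lambda^{d+1}$ and $g(M)\le Ck\Lambda^{d+2}$, which proves Eq. (3).

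For a given cut, consider the $2\times2$ block of $\rho_S^\Gamma$ on the patterns $u_Pv_Q$ and $v_Pu_Q$. Its off-diagonal element is $r$, and its determinant is at most $-3r^2/4$. Its larger eigenvalue is at most 1, because partial transposition preserves the Hilbert-Schmidt norm. Its smaller eigenvalue, and hence the lowest eigenvalue of $\rho_S^\Gamma$, is therefore at most $-3r^2/4$. Local projection onto the spans of $\{u_P,v_P\}$ and $\{u_Q,v_Q\}$ leaves a two-qubit state with a negative partial transpose. Every such state is distillable [20].

Finally, take a sequence of growing lattices with the same $K,d,k,\ell$. The mean occupations are bounded, so $\rho_S$ has trace-norm limit points. Only finitely many pairs $(u,v)$ satisfy the bound on $M$, so along any convergent sequence one pair occurs infinitely often. Its inequalities pass to the limit.

**Double well.** In this part the constants depend on $J$ and $U$. Put $N=n_1+n_2$, $\Delta=n_1-n_2$ and $\mathcal T=a_1^\dagger a_2+a_2^\dagger a_1$. Up to an additive constant, the Hamiltonian in the $N$-photon sector is

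$$\tfrac14U(N-\nu)^2+h_N,\qquad h_N=J(N-\mathcal T)+\tfrac14U\Delta^2, \tag{20}$$

where $\nu=1+2(J-\varepsilon)/U$ can be tuned freely through $\mu$. In the basis $|n,N-n\rangle$, the operator $\mathcal T$ links $n$ to $n+1$ with amplitude $t_n=\sqrt{(n+1)(N-n)}\le(N+1)/2$.

Write $z_N=\mathrm{Tr}\,e^{-h_N}$ and $\sigma_N=e^{-h_N}/z_N$, so that $\rho=\sum_Nq_N\sigma_N$ with $q_N\propto z_Ne^{-U(N-\nu)^2/4}$. Since $h_N\ge U\Delta^2/4$, both $z_N$ and $\mathrm{Tr}\,e^{-h_N/2}$ are at most $C$.

For $N\ge1$, take a trial state on the $m=\lfloor N^{1/4}\rfloor$ values of $n$ closest to $N/2$, with amplitudes proportional to $\sin[\pi j/(m+1)]$, $j=1,\dots,m$. On its support $|\Delta|\le m$ and $2t_n\ge N-m^2/N$, so

$$\langle\mathcal T\rangle\ge(N-m^2/N)\cos\frac{\pi}{m+1}.$$

Its energy is at most $C\sqrt N$, whence $\ln z_N\ge-C\sqrt N$. The Gibbs variational principle gives

$$\langle h_N\rangle+\ln z_N=\mathsf S(\sigma_N)\le\tfrac12\langle h_N\rangle+\ln\mathrm{Tr}\,e^{-h_N/2}.$$

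In the state $\sigma_N$ we therefore have

$$\langle\Delta^2\rangle\le C\sqrt{1+N},\qquad\langle N-\mathcal T\rangle\le C\sqrt{1+N}. \tag{21}$$

For the upper bound on $E$, put $s=(1+N)^{1/4}$. Summing the moduli of the matrix elements and applying the Cauchy-Schwarz inequality gives

$$\|\sigma_N^\Gamma\|_1\le\Big(\sum_n\sqrt{\sigma_N(n,n)}\Big)^2\le\big(s^2+\langle\Delta^2\rangle\big)\sum_{j\in\mathbb Z}\frac1{s^2+j^2}\le Cs.$$

Averaging over $N$ and using concavity yields $\|\rho^\Gamma\|_1\le C(1+\bar N)^{1/4}$.

For the lower bound, let $N_*$ maximize $\ln z_N-U(N-N_0)^2/8$. The bounds on $z_N$ give $|N_*-N_0|\le CN_0^{1/4}$. With $\nu=(N_*+N_0)/2$, the terms linear in $N-N_*$ cancel, and maximality gives

$$q_N\le q_{N_*}\,e^{-U(N-N_*)^2/8}. \tag{22}$$

Thus $q_{N_*}\ge c$ and $\bar N=N_*+O(1)$.

In the sector $N_*$, let $\mathcal L$ be the operator with quadratic form $\sum_n|\psi_{n+1}-\psi_n|^2$. The entries of $\sigma_{N_*}$ are nonnegative, so the bound on $t_n$ and Eq. (21) give

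$$\langle\mathcal L\rangle\le2-\frac{2\langle\mathcal T\rangle}{N_*+1}\le\frac{C}{\sqrt{N_*}}.$$

Divide $\{0,\dots,N_*\}$ into intervals of between $L$ and $2L$ points, and let $\Pi$ project onto the vectors that are constant on each interval. The Laplacian of a path with $j$ points has gap $4\sin^2(\pi/2j)\ge4/j^2$. Hence $1-\Pi\le L^2\mathcal L$ in this sector. Choosing $L=\lfloor cN_*^{1/4}\rfloor$ with small $c$ gives $\mathrm{Tr}\,\sigma_{N_*}\Pi\ge\frac12$.

The operator $\Pi$ is a sum of projectors onto maximally entangled states of Schmidt rank at least $L$. Different terms use disjoint occupation numbers on both sites, so $\|\Pi^\Gamma\|\le1/L$. It follows that

$$\tfrac12q_{N_*}\le\mathrm{Tr}\,\rho\,\Pi=\mathrm{Tr}\,\rho^\Gamma\Pi^\Gamma\le\|\rho^\Gamma\|_1/L .$$

Therefore $\|\rho^\Gamma\|_1\ge c\bar N^{1/4}$, which completes the proof of Eq. (7).

## References

1. J. Klaers, J. Schmitt, F. Vewinger and M. Weitz, Nature **468**, 545 (2010).
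2. D. Dung et al., Nature Photon. **11**, 565 (2017).
3. C. Kurtscheid et al., Science **366**, 894 (2019).
4. A. Bakshi, A. Liu, A. Moitra and E. Tang, arXiv:2403.16850.
5. H. Putterman, A. Zlokapa and J. Cotler, arXiv:2607.28536; B. T. Kiani, arXiv:2609.30149.
6. S. O. Scalet, arXiv:2602.20694.
7. A. Redmann et al., arXiv:2312.14741.
8. T.-C. Lu and T. Grover, arXiv:1907.01569.
9. J. Anders and A. Winter, Quantum Inf. Comput. **8**, 245 (2008).
10. J. Mathé, N. K. H. Li, P. Bakhshinezhad and G. Vitagliano, arXiv:2604.01157.
11. G. Parez and W. Witczak-Krempa, arXiv:2402.06677.
12. C. Simon, Phys. Rev. A **66**, 052323 (2002).
13. A.-R. Negari, L. A. Lessa and S. Sahu, arXiv:2508.20166.
14. R. Clifton and H. Halvorson, Phys. Rev. A **61**, 012108 (1999).
15. See the discussions and references in H. Narnhofer, arXiv:quant-ph/0412152, and S. Becker, C. Rouzé and R. Salzmann, arXiv:2604.06077.
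16. O. Gühne and M. Seevinck, New J. Phys. **12**, 053002 (2010); M. Huber, F. Mintert, A. Gabriel and B. C. Hiesmayr, Phys. Rev. Lett. **104**, 210501 (2010).
17. X.-H. Tong, T. Kuwahara and Z. Gong, arXiv:2411.10759; X.-H. Tong and T. Kuwahara, arXiv:2509.25572.
18. G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).
19. J. Ginibre, in *Statistical Mechanics and Quantum Field Theory* (Gordon and Breach, 1971); Y. M. Park, Commun. Math. Phys. **94**, 1 (1984).
20. M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. Lett. **78**, 574 (1997).
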